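\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{A Short Route to the Atkin Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El-Guindy and Ismail identified the Atkin polynomials as combinations of
associated Jacobi polynomials. We read off all three of their identities from
one tridiagonal determinant. We then write the Atkin polynomials in terms of a
product of plane rotations and stretches. This gives their hypergeometric
representation, asymptotics and weight function directly from the recurrence
relation.
\end{abstract}

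\section{Introduction}

Atkin's polynomials are orthogonal for a scalar product on polynomials in the
modular invariant $j$, and their reductions modulo primes locate the
supersingular elliptic curves. The standard account is by Kaneko and Zagier
\cite{KZ}. As in \cite{EI}, we define the polynomials by
\begin{equation}\label{rec}
\begin{gathered}
A_{n+1}(x)=\Big[x-24\,\frac{144n^2-29}{4n^2-1}\Big]A_n(x)\\
-36\,\frac{(12n-13)(12n-7)(12n-5)(12n+1)}{n(n-1)(2n-1)^2}\,A_{n-1}(x),
\quad n>1,
\end{gathered}
\end{equation}
with
\begin{equation}\label{init}
A_0(x)=1,\quad A_1(x)=x-720,\quad A_2(x)=x^2-1640x+269280,
\end{equation}
and we work with $\A_n(x)=1728^{-n}A_n(1728x)$.

The main theorem of El-Guindy and Ismail \cite[Theorem 3.1]{EI} gives three
expressions for $\A_{n+1}$ through the associated Jacobi polynomials of Wimp
\cite{Wim} and of Ismail and Masson \cite{IM}. Their proof, the only one we
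know, compares the recurrences, checks that two pairs of solutions are bases,
and solves a linear system for each identity. We keep the comparison, made
once for all four parameter triples. The rest is replaced by the observation
that one cofactor occurs in two determinants.

The original argument for that theorem is already brief, and the larger saving
is in its analytic consequences. In \cite{EI} the hypergeometric representation
rests on the connection formulas of \cite{Wim} and \cite{IM}. The asymptotic
formula needs Watson's large parameter expansion as well, and the weight
function comes from a modular integral in \cite{KZ} and the inversion of $j$.
We use none of these results. All three statements follow from the fact that
the Atkin polynomials correspond to the Verblunsky coefficients $1/(6k)$,
$k\ge1$, on the unit circle. We have not found this fact in the literature.

The tools are classical. Expanding a tridiagonal determinant from its first
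row is the usual way to treat co-recursive and associated polynomials
\cite{Chi}. The passage from the circle to an interval is Szeg\H{o}'s
\cite[\S11.5]{Sze}, and the computation in Lemma \ref{rot} is a case of the
Geronimus relations \cite[\S13.1]{Sim}. The coefficients in our recurrence
\eqref{half} also occur for extremal quasimodular forms; see Nakaya
\cite[Proposition 3]{Nak} and the references given there. Pairing a recurrence
with a differential equation, as we do in Section 4, is the familiar ladder
operator method. Product formulas of the resulting kind are known for
associated Legendre and Jacobi polynomials \cite{BD,Wim}.

Section 2 contains the definitions and Section 3 the complete proof of the main
theorem. Sections 4, 5 and 6 treat the hypergeometric representation, the
asymptotics and the weight function. We do not revisit the ${}_4F_3$
coefficient formula or the generating functions of \cite{EI}. Theorem numbers
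refer to the arXiv version of \cite{EI}, and we point out the misprints in the
statements that we reprove. We write $F$ for ${}_2F_1$ and $(a)_n$ for the
rising factorial.

\section{Preliminaries}

Put $N=2n+2c+\alpha+\beta$. The monic associated Jacobi polynomials
$V_n=V_n^{(\alpha,\beta)}(x;c)$ and $\V_n=\V_n^{(\alpha,\beta)}(x;c)$ are the
solutions of
\begin{equation}\label{jac}
y_{n+1}=(x-a_n)y_n-b_ny_{n-1},\qquad n\ge1,
\end{equation}
\begin{equation}\label{ab}
a_n=\frac12+\frac{\beta^2-\alpha^2}{2N(N+2)},\qquad
b_n=\frac{\big(N^2-(\alpha+\beta)^2\big)\big(N^2-(\alpha-\beta)^2\big)}
{16N^2(N^2-1)},
\end{equation}
with the initial values
\[
V_0=\V_0=1,\qquad V_1=x-a_0,\qquad \V_1=x-a_0+\mu_0 .
\]
Here
\[
\mu_0=\frac{c(c+\alpha)}{(2c+\alpha+\beta)(2c+\alpha+\beta+1)}
\]
is the initial death rate, which is dropped in passing from $V_n$ to $\V_n$.
We set $V_{-1}=0$. Raising $c$ by one has the same effect on \eqref{ab} as
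raising $n$ by one.

From Section 4 on we need two termwise differentiation rules, Euler's
transformation and Gauss's sum \cite[Chapter 2]{AAR}:
\begin{gather}
F(a,b;d;x)'=\frac{ab}{d}F(a+1,b+1;d+1;x),\label{d1}\\
\big(x^dF(a,b;d+1;x)\big)'=d\,x^{d-1}F(a,b;d;x),\label{d2}\\
F(a,b;d;x)=(1-x)^{d-a-b}F(d-a,d-b;d;x),\label{euler}\\
F(a,b;d;1)=\frac{\Gamma(d)\Gamma(d-a-b)}{\Gamma(d-a)\Gamma(d-b)},
\qquad d-a-b>0.\label{gauss}
\end{gather}

\section{The Atkin Polynomials}

Replace $n$ by $n+1$ in \eqref{rec} and write $N=2n+1$. The four linear factors
in the numerator become $6N\pm1$ and $6N\pm7$. After rescaling,
$y_n=\A_{n+1}$ therefore satisfies \eqref{jac} with
\begin{equation}\label{abA}
a_n=\frac12+\frac{7}{72N(N+2)},\qquad
b_n=\frac{(N^2-\frac1{36})(N^2-\frac{49}{36})}{16N^2(N^2-1)} .
\end{equation}
These are the coefficients \eqref{ab} for each of the four triples in
\[
S=\Big\{(\alpha,\beta,c):\ \alpha=\pm\tfrac12,\ \ \beta=\pm\tfrac23,\ \
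2c+\alpha+\beta=1\Big\}.
\]
Since $A_2=(x-920)(x-720)-393120$ and $a_0=920/1728$, the initial values are
\begin{equation}\label{initA}
\A_1=x-\tfrac5{12},\qquad \A_2=(x-a_0)\A_1-\kappa,\qquad
\kappa=\tfrac{455}{3456}.
\end{equation}

\begin{thm}\label{main}
For $n\ge0$ and $(\alpha,\beta,c)\in S$,
\begin{align}
\A_{n+1}(x)&=\big(x-\tfrac5{12}\big)V_n^{(\alpha,\beta)}(x;c)
 -\tfrac{455}{3456}V_{n-1}^{(\alpha,\beta)}(x;c+1),\label{m1}\\
\A_{n+1}(x)&=(x-8)V_n^{(\alpha,\beta)}(x;c)
 +\tfrac{91}{12}\V_n^{(\alpha,\beta)}(x;c)
 \qquad\text{if }\beta=\tfrac23,\label{m2}\\
\A_{n+1}(x)&=xV_n^{(\alpha,\beta)}(x;c)
 -\tfrac5{12}\V_n^{(\alpha,\beta)}(x;c)
 \qquad\text{if }\beta=-\tfrac23.\label{m3}
\end{align}
\end{thm}

\begin{proof}
The case $n=0$ is clear. For $n\ge1$, the recurrence and \eqref{initA} say, by
expansion along the last row, that
\[
\A_{n+1}=\begin{vmatrix}
x-\frac5{12}&\kappa&&\\
1&x-a_0&b_1&\\
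&\ddots&\ddots&b_{n-1}\\
&&1&x-a_{n-1}
\end{vmatrix}.
\]
For the same reason, deleting the first row and column leaves $V_n$, and
deleting the first two leaves $W=V_{n-1}(x;c+1)$. Adding $\mu_0$ to the top left
entry of the determinant for $V_n$ turns it into $\V_n$. First row expansion
thus gives
\[
\A_{n+1}=\big(x-\tfrac5{12}\big)V_n-\kappa W,\qquad \V_n=V_n+\mu_0W .
\]
The first equation is \eqref{m1}. For $\beta=\frac23$ we have
$\mu_0=-\frac5{288}$ and $\kappa/\mu_0=-\frac{91}{12}$, and for
$\beta=-\frac23$ we have $\mu_0=\frac{91}{288}$ and $\kappa/\mu_0=\frac5{12}$.
Eliminating $W$ gives \eqref{m2} and \eqref{m3}.
\end{proof}

\begin{rem}
In \cite{EI} the constant in \eqref{m1} is printed as $91/384$. The case $n=1$
forces the value $455/3456$. Note also that no triple outside $S$ gives the
recurrence \eqref{abA}. Indeed, equality of the $a_n$ as rational functions of
$n$ forces $2c+\alpha+\beta=1$ and $\beta^2-\alpha^2=7/36$, and equality of the
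$b_n$ then forces $\alpha^2+\beta^2=25/36$.
\end{rem}

\section{Explicit Representations}

From now on $\gamma=1/6$ and $x=\sin^2\theta$. We identify $\mathbb C$ with
$\mathbb R^2$, so that multiplication by a complex number and complex
conjugation $\sigma=\diag(1,-1)$ are real $2\times2$ matrices, with
$\sigma e^{i\theta}=e^{-i\theta}\sigma$. The number $1$, regarded as a vector,
is written $\one$. Set
\[
T_k=\Big(I-\frac\gamma k\sigma\Big)e^{i\theta},\qquad
M_k=T_k\cdots T_1,\qquad M_0=I .
\]
Thus $T_k$ rotates by $\theta$ and then stretches the two axes by
$1\mp\gamma/k$. For $k\ge1$ put $\zeta_k=e^{i\theta}M_{k-1}\one$ and
$p_k=\re\zeta_k$. Since $M_k\one=\zeta_k-(\gamma/k)\overline{\zeta_k}$, we have
\begin{equation}\label{entry}
\re M_k\one=(1-\gamma/k)\,p_k .
\end{equation}

\begin{lemma}\label{rot}
For $n\ge1$ we have $\A_n(\sin^2\theta)=2(-4)^{-n}p_{2n}$.
\end{lemma}

\begin{proof}
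Taking real parts in
$\zeta_{k+1}=e^{i\theta}(\zeta_k-(\gamma/k)\overline{\zeta_k})$ gives
\[
p_{k+1}=2\cos\theta\,p_k-(1+\gamma/k)\re(e^{-i\theta}\zeta_k).
\]
Put $p_0=1/2$. By \eqref{entry} this reads
\begin{equation}\label{half}
p_{k+1}=2\cos\theta\,p_k-s_kp_{k-1},\qquad k\ge1,
\end{equation}
where $s_1=7/3$ and, for $k\ge2$,
\[
s_k=\frac{(k+\gamma)(k-1-\gamma)}{k(k-1)}=1-\frac7{36k(k-1)} .
\]
Let $q_n=2(-4)^{-n}p_{2n}$. Then $q_0=1$, and $p_1=\cos\theta$ gives
$q_1=x-5/12$. Eliminating the odd terms from \eqref{half}, we get for $n\ge0$
and $N=2n+1$
\[
q_{n+2}=\Big(x-1+\frac{s_{N+1}+s_{N+2}}4\Big)q_{n+1}
 -\frac{s_Ns_{N+1}}{16}\,q_n .
\]
The first coefficient is $x-a_n$. The fraction $s_Ns_{N+1}/16$ is $b_n$ for
$n\ge1$, and is $\frac73\cdot\frac{65}{72}\cdot\frac1{16}=\kappa$ for $n=0$.
These are \eqref{abA} and \eqref{initA}, so $q_n=\A_n$.
\end{proof}

The product $M_k$ can be evaluated because its factors commute with the
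matrices of a differential system. For $0<\theta<\pi/2$ let
\[
B_k=ik-\frac{\gamma e^{-i\theta}}{\sin\theta}\,\sigma
=\begin{pmatrix}-\gamma\cot\theta&\gamma-k\\
\gamma+k&\gamma\cot\theta\end{pmatrix}.
\]
Then $T_k=\cos\theta+k^{-1}\sin\theta\,B_k$, so $T_k$ commutes with $B_k$.
Primes will now denote $d/d\theta$. Since $T_k'=T_k\,i$ and $B_k=i+B_{k-1}$,
induction on $k$ gives
\begin{equation}\label{lax}
M_k'=B_kM_k-M_kB_0 .
\end{equation}
To solve $\Psi'=B_k\Psi$, put
\[
H_k^\nu=(\sin\theta)^\nu
F\Big(\frac{\nu+k}2,\frac{\nu-k}2;\nu+\frac12;\sin^2\theta\Big).
\]
Apply \eqref{d1} to $(\sin\theta)^{-\nu}H_k^\nu$ and \eqref{d2} to
$(\sin\theta)^{\nu}H_k^{\nu+1}$. In each case \eqref{euler} absorbs the factor
$\cos\theta$, and we find
\[
\Big(\frac d{d\theta}-\nu\cot\theta\Big)H_k^\nu
 =\frac{\nu^2-k^2}{2\nu+1}H_k^{\nu+1},\qquad
\Big(\frac d{d\theta}+\nu\cot\theta\Big)H_k^{\nu+1}=(2\nu+1)H_k^\nu .
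\]
For $\nu=-\gamma$ and $\nu=\gamma$, these say that the two columns of
\[
\Psi_k=\begin{pmatrix}
H_k^{-\gamma}&\frac{\gamma-k}{1+2\gamma}H_k^{1+\gamma}\\[4pt]
\frac{\gamma+k}{1-2\gamma}H_k^{1-\gamma}&H_k^{\gamma}
\end{pmatrix}
\]
satisfy $\Psi'=B_k\Psi$. Finally, set
\[
f(x)=F\big(\tfrac1{12},\tfrac1{12};\tfrac23;x\big),\qquad
g(x)=F\big(\tfrac5{12},\tfrac5{12};\tfrac43;x\big).
\]

\begin{thm}\label{hyp}
For $n\ge1$ and $x\in\mathbb C\setminus[1,\infty)$,
\begin{equation}\label{prod}
\begin{gathered}
\A_n(x)=\frac{(-1)^n}{2^{2n-1}(2n-1)!}
\Big[\big(\tfrac56\big)_{2n-1}\,f(x)\,
F\big(n-\tfrac1{12},-n-\tfrac1{12};\tfrac13;x\big)\\
+\tfrac3{16}\big(\tfrac76\big)_{2n}\,x\,g(x)\,
F\big(\tfrac7{12}+n,\tfrac7{12}-n;\tfrac53;x\big)\Big].
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
As $\theta\to0$ we have
$\Psi_k=(I+O(\theta))\diag(\theta^{-\gamma},\theta^\gamma)$. Since $B_k$ has
trace zero, $\det\Psi_k=1$. By \eqref{lax}, the matrix $\Psi_k^{-1}M_k\Psi_0$ is
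constant. Near $\theta=0$ it equals $\Delta_k+O(\theta^{1-2\gamma})$, where
\[
\Delta_k=M_k\big|_{\theta=0}
=\diag\Big(\frac{(1-\gamma)_k}{k!},\frac{(1+\gamma)_k}{k!}\Big).
\]
Hence
\begin{equation}\label{factor}
M_k=\Psi_k\Delta_k\Psi_0^{-1},\qquad
\Psi_0^{-1}\one=\begin{pmatrix}x^{1/12}f(x)\\-\frac14x^{5/12}g(x)\end{pmatrix}.
\end{equation}
The top left entry of $M_{2n}$, together with \eqref{entry} and Lemma
\ref{rot}, gives \eqref{prod} for $0<x<1$. Analytic continuation gives the rest.
\end{proof}

\begin{rem}
This is \cite[Theorem 5.1]{EI} with its coefficients in closed form. By
\eqref{euler} and $(a)_{2n}=4^n(\frac a2)_n(\frac{a+1}2)_n$, formula
\eqref{prod} becomes
\[
\begin{gathered}
\A_{n+1}(x)=\frac{(-1)^n}{(2n+1)!}\Big[
C(x)\big(\tfrac{11}{12}\big)_n\big(\tfrac{17}{12}\big)_n
F\big(-n-\tfrac7{12},n+\tfrac{17}{12};\tfrac13;x\big)\\
+D(x)\big(\tfrac{19}{12}\big)_n\big(\tfrac{25}{12}\big)_n
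F\big(\tfrac1{12}-n,n+\tfrac{25}{12};\tfrac53;x\big)\Big],
\end{gathered}
\]
with $C=-\frac5{12}\sqrt{1-x}\,f$ and $D=-\frac{91}{384}x\sqrt{1-x}\,g$.
The expressions in \cite{EI} are
\begin{align*}
C&=-\tfrac1{60}\Big(24F\big(-\tfrac5{12},-\tfrac5{12};-\tfrac13;x\big)
 +F\big(-\tfrac5{12},-\tfrac5{12};\tfrac23;x\big)\Big),\\
D&=\tfrac{91}{384}\,x\Big(4F\big(-\tfrac1{12},-\tfrac1{12};\tfrac13;x\big)
 -5F\big(\tfrac{11}{12},-\tfrac1{12};\tfrac43;x\big)\Big).
\end{align*}
To see that they agree with ours, note that $\sqrt{1-x}\,f$ and $\sqrt{1-x}\,g$
equal $(1-x)F(a+1,a+1;2a+\frac32;x)$ for $a=-\frac5{12}$ and $a=-\frac1{12}$.
The coefficient of $x^m$ here is $1-m/(2a^2)$ times that in
$F(a,a;2a+\frac32;x)$. The two brackets above have the corresponding factors
$24(1-3m)+1=25-72m$ and $4(1+3m)-5(1-12m)=72m-1$, as required.
\end{rem}

\section{Asymptotics}

Put
\[
\rho_\pm=\frac{2^{\pm\gamma}\,\Gamma(\frac12\pm\gamma)}
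{\sqrt\pi\,\Gamma(1\pm\gamma)} .
\]

\begin{thm}\label{asy}
As $n\to\infty$, uniformly for $\theta$ in compact subsets of $(0,\pi/2]$,
\[
\begin{gathered}
(-1)^n2^{2n-1}\A_n(x)
=\rho_-\,x^{1/12}f(x)\cos\Big(2n\theta+\frac\pi{12}\Big)\\
+\frac{\rho_+}4\,x^{5/12}g(x)\cos\Big(2n\theta-\frac{7\pi}{12}\Big)+O(1/n).
\end{gathered}
\]
\end{thm}

\begin{proof}
Remove the rotations by setting $L_k=e^{-ik\theta}M_k$. Then
\begin{equation}\label{Lk}
L_k=\Big(I-\frac\gamma ke^{-2ik\theta}\sigma\Big)L_{k-1}.
\end{equation}
Summation by parts gives $r_k=\gamma\sum_{m>k}e^{-2im\theta}/m=O(1/k)$,
uniformly on $[\varepsilon,\pi/2]$. Therefore
\[
(I-r_k\sigma)L_k=\big(I+O(k^{-2})\big)(I-r_{k-1}\sigma)L_{k-1}
\]
for large $k$. It follows that $L_k=L+O(1/k)$ on that interval, for a continuous
matrix function $L$.

The matrices $K_k=L_k\Psi_0=e^{-ik\theta}\Psi_k\Delta_k$ converge locally
uniformly to $K=L\Psi_0$. Since $B_0$ is conjugate linear,
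\[
K_k'=e^{-ik\theta}B_0e^{ik\theta}K_k=e^{-2ik\theta}B_0K_k .
\]
Integrating over a compact subinterval of $(0,\pi/2)$ and using the
Riemann--Lebesgue lemma, we see that $K$ is constant.

By continuity we may compute $K$ at $\theta=\pi/2$, letting $k\to\infty$ through
multiples of $4$. There $K_k=\Psi_k\Delta_k$, and \eqref{gauss} with the
reflection formula gives
\[
H_k^\nu=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi}\,
\frac{\Gamma(\frac{k+1-\nu}2)}{\Gamma(\frac{k+1+\nu}2)}\cos\frac{\pi\nu}2
\sim\frac{\Gamma(\nu+\frac12)}{\sqrt\pi}\Big(\frac2k\Big)^{\nu}
\cos\frac{\pi\nu}2 .
\]
Also $(1\pm\gamma)_k/k!\sim k^{\pm\gamma}/\Gamma(1\pm\gamma)$. The columns of
$K$, read as complex numbers, are therefore $\rho_-e^{\pi i/12}$ and
$i\rho_+e^{-\pi i/12}$. By \eqref{factor},
\begin{equation}\label{ell}
\ell:=L\one=K\Psi_0^{-1}\one
=\rho_-e^{\pi i/12}x^{1/12}f(x)+\frac{\rho_+}4e^{-7\pi i/12}x^{5/12}g(x).
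\end{equation}
Finally $p_k=\re(e^{ik\theta}L_{k-1}\one)=\re(e^{ik\theta}\ell)+O(1/k)$, and
Lemma \ref{rot} completes the proof.
\end{proof}

\begin{rem}
By the duplication formula this is \cite[Theorem 5.2]{EI}, with an error term
and three corrections. In the formula for $\A_{n+1}$ printed there,
$2(n-1)\theta$, $(\sin\theta)^{2/3}$ and $\Gamma(13/12)$ should be
$2(n+1)\theta$, $(\sin\theta)^{4/3}$ and $\Gamma(25/12)$, and the prefactor
multiplies both terms.
\end{rem}

\section{The weight function for the Atkin Polynomials}

We use the Bernstein--Szeg\H{o} theorem \cite[\S1.7]{Sim} in the following
form. Let $\tau_1,\dots,\tau_m\in(-1,1)$, and define $\Phi_0=1$ and
\[
\Phi_k(z)=z\Phi_{k-1}(z)-\tau_kz^{k-1}\Phi_{k-1}(1/z).
\]
Then $\prod_{k=1}^m(1-\tau_k^2)\,|\Phi_m(e^{i\phi})|^{-2}\,d\phi/2\pi$ is a
probability measure on the unit circle, and $\Phi_0,\dots,\Phi_m$ are its first
monic orthogonal polynomials.

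\begin{thm}\label{wt}
The polynomials $\A_n$ are orthogonal on $(0,1)$ with respect to the probability
density
\[
\frac{2\sqrt3\,\lambda}\pi\,
\frac{x^{-2/3}(1-x)^{-1/2}}{|f(x)-\lambda e^{\pi i/3}x^{1/3}g(x)|^2},
\qquad
\lambda=(2-\sqrt3)\frac{\Gamma(\frac23)\Gamma(\frac{11}{12})^2}
{\Gamma(\frac43)\Gamma(\frac7{12})^2}.
\]
\end{thm}

\begin{proof}
Take $\tau_k=\gamma/k$ and $z=e^{2i\theta}$. The recursions for $\Phi_k$ and
$M_k$ show that $\Phi_k(z)=e^{ik\theta}M_k\one$. So $\A_n(x)$ is a constant
multiple of $\re(z^{-n}\Phi_{2n}(z))$. For $m\ge2n$ this is orthogonal to $z^h$,
$|h|<n$, and hence to all polynomials in $x=(2-z-z^{-1})/4$ of degree less than
$n$. The measure is even in $\phi=2\theta$. Thus the orthogonality holds for the
probability density $(2/\pi)\det L_m\,|L_m\one|^{-2}$ on $0<\theta<\pi/2$. As
$m\to\infty$ these densities converge pointwise to
\[
\omega=\frac2\pi\,\frac{\det L}{|\ell|^2},\qquad
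\det L=\det K=\frac{\sqrt3}2\rho_-\rho_+ .
\]

We check that no mass is lost. From $L=K\Psi_0^{-1}$ we get $L'=-LB_0$, so
\[
\det(\ell,\ell')=-\det L\,\det(\one,B_0\one)=-\gamma\det L .
\]
That is, $\omega=-(12/\pi)(\arg\ell)'$. By \eqref{ell}, $\arg\ell$ stays in
$[-7\pi/12,\pi/12]$ and tends to $\pi/12$ as $\theta\to0$. By \eqref{Lk}, $\ell$
is real at $\theta=\pi/2$, so its argument there is $0$. Hence $\int\omega=1$.
Probability densities that converge pointwise to a probability density converge
in $L^1$ (Scheff\'e's lemma), so the $\A_n$ are orthogonal for $\omega$.

Since $\ell$ is real at $\pi/2$, formulas \eqref{ell} and \eqref{gauss} give
\[
\frac{\rho_+}{4\rho_-}=\frac{f(1)}{g(1)}\tan\frac\pi{12}=\lambda .
\]
Thus $|\ell|=\rho_-x^{1/12}|f-\lambda e^{\pi i/3}x^{1/3}g|$, and
$d\theta=dx/(2\sqrt{x(1-x)})$ turns $\omega$ into the stated density.
\end{proof}

\begin{rem}
The substitution $j=1728x$ gives \cite[Theorem 7.1]{EI}. The leading constant,
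printed there as $144\lambda/\pi$, must be $1728\lambda/\pi$ for the total mass
to be $1$.
\end{rem}

\end{document}
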